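\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bfseries #1}\par\nopagebreak\smallskip}
\newcommand{\subhead}[1]{\par\medskip\noindent{\slshape #1}\par\nopagebreak\smallskip}
\newenvironment{stat}[1]{\par\smallskip\noindent{\bfseries #1.}\ \itshape}{\par\smallskip}
\newcommand{\lead}[1]{\par\smallskip\noindent{\slshape #1.}\ }
\newcommand{\QED}{\par\nopagebreak\hfill q.e.d.\par\smallskip}

\begin{document}

\begin{center}
{\large\bfseries A priori estimates for the volumes of meromorphic graphs\\ in all dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\footnotesize AMS subject classification: 32H04, 32D15. Key words: meromorphic map, volume of a graph, Hartogs figure, Gauduchon metric, Fatou set.}

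\head{0. Introduction.}

We pursue two goals here. One is to bound the volume of the graph of a meromorphic mapping by the behaviour of the mapping near the boundary, in any dimension and without a K\"ahler assumption on the target. The other is to find out how much of this bound survives when the mapping is controlled only on a Hartogs figure. At the end the estimates are applied to Fatou sets.

Ivashkovich proved in [Iv-1, Theorem 2 and Corollary 2.4.1] that a family of meromorphic mappings from the bidisk to a disk-convex K\"ahler space has locally bounded volumes of graphs, provided it is equicontinuous near the boundary or on a Hartogs figure. He conjectured the same for the Hartogs figure in $\Delta^n$. Neji [Ne] obtained the estimate for mappings from the bidisk to any compact complex surface, using the Enriques--Kodaira classification. He expected it to hold for all targets with a pluriclosed metric, and in all dimensions. These two-dimensional theorems are the best positive results that we know of.

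In dimension three something new happens. Take $0<a<1$ and consider the holomorphic mappings
$$
f_j(z)=[\,e^{-2j}:z_1-a:z_3:e^{j(z_2-2)}\,]
$$
from $\Delta^3$ to $\pp^3$. They converge off the line $\{z_1=a,\ z_3=0\}$, and this line misses a Hartogs figure. Yet $f_j$ covers a fixed open set of $\pp^3$ a number of times proportional to $j$. So the conjecture is false as stated. This example is only a variant of one due to Rashkovskii, see [I-N, \S6], and our concern is with the positive statements.

We shall prove that the estimate from the boundary holds in every dimension $n\ge2$, for all targets with a pluriclosed metric and for \emph{all compact complex manifolds of dimension at most $n$}. It comes with the optimal power of the Lipschitz constant (Theorem 1). On Hartogs figures we find exactly which mixed volumes remain bounded (Theorem 2), and this settles the questions of Ivashkovich and Neji for all dimensions of source and target. For K\"ahler targets and for compact manifolds of dimension at most $n$ we also allow the indeterminacy sets to reach the boundary (Theorem 3).

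Part I contains the statements, together with examples which show their limits. Part II contains the proofs and the application to Fatou sets (Theorem 4).

\head{Table of contents}

{\slshape
\noindent 0. Introduction.

\noindent Part I. Three kinds of control of a meromorphic mapping.

1.1. Equicontinuity near the boundary. 1.2. Equicontinuity on Hartogs figures.

1.3. Strong convergence near the boundary.

\noindent Part II. Proofs.

2.1. Volume and algebraic subvarieties. 2.2. A priori estimate of the volume.

2.3. Propagation from a Hartogs figure. 2.4. Propagation of strong convergence.

2.5. Fatou sets of meromorphic self-maps.

\noindent References.\par}

\head{Part I. Three kinds of control of a meromorphic mapping.}

Throughout, $X$ is a reduced normal complex space, countable at infinity, with a Hermitian metric form $\omega$. On $\cc^n$ we use $\beta=dd^c|z|^2=\frac i2\sum dz_l\wedge d\bar z_l$. The polydisk of radius $s$ is $\Delta^n_s$, and $A^n(r)=\Delta^n\setminus\bar\Delta^n_{1-r}$ for $0<r<1$. Let $f$ be a meromorphic mapping from a domain $D\subset\cc^n$ to $X$, with graph $\Gamma_f$ and indeterminacy set $I(f)$. For $E\subset D$ put
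$$
V_p(f,E)=\int_{E\setminus I(f)}(f^*\omega)^p\wedge\beta^{n-p},\qquad
\vol(f,E)=\int_{\Gamma_f\cap(E\times X)}(\beta+\omega)^n=\sum_{p=0}^n\binom np V_p(f,E).
$$
We call the $V_p$ the mixed volumes.

A family will be called \emph{equicontinuous} on an open set $H$ if its members are holomorphic on $H$ and every sequence in it has a subsequence converging uniformly on compacts of $H$. For compact $X$ this is the usual notion. For noncompact $X$ it also forbids the values to escape to infinity. The space $X$ is \emph{disk-convex} if the analytic disks with boundary in a given compact all lie in some larger compact.

\subhead{1.1. Equicontinuity near the boundary.}

Positivity of forms is understood in the weak sense: a real $(p,p)$-form is $\ge0$ if its pull-back by every holomorphic map from $\Delta^p$ is $\ge 0$.

\begin{stat}{Definition 1.1.1}
We write $X\in\mathcal P_k^+$ if $X$ carries a smooth real $(k,k)$-form $\Omega$ such that $dd^c\Omega\ge0$ and such that, near each compact, $\Omega\ge c\,\omega^k$ for some $c>0$. We write $X\in\mathcal G_k$ if $\Omega$ can be chosen with $dd^c\Omega=0$.
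\end{stat}

The classes $\mathcal G_k$ come from [Iv-2]. A K\"ahler space belongs to all of them, and $\mathcal G_1$ consists of the spaces with a pluriclosed metric. By Gauduchon's theorem [Ga], a compact complex manifold of dimension $m$ has a metric with $dd^c\omega^{m-1}=0$, so it belongs to $\mathcal G_k$ for all $k\ge m-1$. The class $\mathcal P_1^+$ also contains, for instance, the products of K\"ahler manifolds with complex parallelizable ones.

\begin{stat}{Theorem 1}
Let $1\le k<n$, let $X\in\mathcal P_k^+$, and let $Q\subset X$ be compact. Let $K$ be a compact subset of a bounded domain $D\subset\cc^n$. There is a constant $C$ such that every meromorphic mapping $f:D\to X$ with values in $Q$, holomorphic on $D\setminus K$, satisfies
$$
\vol(f,K)\le C\Big(1+\sup_{D\setminus K}\|df\|\Big)^{2n}.\eqno(1.1.1)
$$
\end{stat}

The exponent $2n$ cannot be lowered, as the mappings $z\mapsto Lz$ to a torus show. For K\"ahler $X$, (1.1.1) is an inequality of Chern--Levine--Nirenberg type. The point of the theorem is that no closed form is needed.

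\begin{stat}{Corollary 1.1.1}
Let $n\ge2$. Let $X$ be a disk-convex space in $\mathcal P_k^+$ for some $1\le k<n$; for example, a disk-convex space with a pluriclosed metric, or any compact complex manifold with $\dim X\le n$. If a family of meromorphic mappings $\Delta^n\to X$ is equicontinuous on $A^n(r)$, then the volumes of its graphs are uniformly bounded over each compact of $\Delta^n$.
\end{stat}

Theorem 2 of [Iv-1] is the case $n=2$, $X$ K\"ahler. Proposition 1 of [Ne] is the case $n=\dim X=2$.

\subhead{1.2. Equicontinuity on Hartogs figures.}

For $1\le q<n$ write $z=(t,\zeta)\in\cc^{n-q}\times\cc^q$ and put
$$
H^n_q(r)=\big(\Delta_r^{n-q}\times\Delta^q\big)\cup\big(\Delta^{n-q}\times A^q(r)\big).\eqno(1.2.1)
$$
The figure in the conjecture of [Iv-1] is $H^n_1(r)$.

\begin{stat}{Theorem 2}
Let $1\le k\le q<n$, and let $X\in\mathcal G_k$ be disk-convex. Let $\mathcal F$ be a family of meromorphic mappings $\Delta^n\to X$, equicontinuous on $H^n_q(r)$. Then for every compact $K\subset\Delta^n$
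$$
\sup_{f\in\mathcal F}V_p(f,K)<\infty\qquad\text{for all }p\le q+1.
$$
If $k<q$, it is enough to assume $X\in\mathcal P^+_k$ instead of $X\in\mathcal G_k$.
\end{stat}

Neither $p\le q+1$ nor $k\le q$ can be relaxed. To see this, fix $r<a<1$ and put $x=(t_1-a,\zeta)\in\cc^{q+1}$. This vector does not vanish on $H^n_q(r)$. Let $K\subset\Delta^n$ be a compact neighborhood of $(a,0,\dots,0)$.

\lead{Example 1 (after Rashkovskii)} Let $q+2\le p\le n$ and $\varepsilon_j=e^{-2j}$. The holomorphic mappings
$$
f_j=[\,\varepsilon_j:x:\varepsilon_je^{jt_2}:\dots:\varepsilon_je^{jt_{p-q}}\,]:\Delta^n\to\pp^p
$$
converge to $[0:x:0:\dots:0]$ where $x\ne0$. In an affine chart $f_j=(x/\varepsilon_j,e^{jt_2},\dots,e^{jt_{p-q}})$. Let $(x,t_2,\dots,t_{p-q})$ run over a fixed neighborhood of zero in $\cc^p$. For large $j$ the image covers the product of the unit ball and $p-q-1$ annuli $\{\frac12<|\cdot|<1\}$ at least $cj^{p-q-1}$ times. Hence $V_p(f_j,K)\to\infty$.

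\lead{Example 2 (for $q=1$ see [Ne])} Let $X=(\cc^{q+2}\setminus\{0\})/(z\sim2z)$, with $\omega=\beta/|z|^2$. Then $X\in\mathcal G_k$ for all $k\ge q+1$. The mappings $f_j=(x,1/j)$ converge where $x\neq0$, while for some $c,\eta>0$
$$
V_{q+1}(f_j,K)\ge c\int_{|x|<\eta}\frac{dV(x)}{(|x|^2+j^{-2})^{q+1}}\longrightarrow\infty .
$$
For $q=n-1$ the set $\{x=0\}$ is a point. So the conditions $k<n$ in Theorem 1 and $\dim X\le n$ in Corollary 1.1.1 are sharp as well. Moreover $dd^c\omega^k\le0$ for $k\le q$, since $(|y|^2+b)^{-k}$, $b>0$, is superharmonic on $\cc^{k+1}$. So the sign of $dd^c\Omega$ in Definition 1.1.1 cannot be reversed.

\smallskip
Let us say that \emph{the $(n,q)$-estimate holds for $X$} if every family of meromorphic mappings $\Delta^n\to X$ which is equicontinuous on some $H^n_q(r)$ has locally bounded volumes of graphs.

\begin{stat}{Corollary 1.2.1}
Let $1\le q<n$ and $m\ge1$.

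(a) The $(n,q)$-estimate holds for all compact complex manifolds of dimension $m$ if and only if $m\le q+1$.

(b) It holds for all disk-convex K\"ahler spaces of dimension $m$ if and only if $\min(n,m)\le q+1$. The same is true with ``pluriclosed'' in place of ``K\"ahler''.
\end{stat}

Indeed, only the $V_p$ with $p\le\min(n,m)$ contribute to the volume, so Theorem 2 with $k=q$ gives sufficiency. Necessity follows from Examples 2 and 1, after embedding their targets in the Hopf manifold and in the projective space of dimension $m$.

For $q=1$ we see that the conjecture of [Iv-1] is true for all targets of dimension $m$ precisely when $\min(n,m)\le2$. The case $n=2$ of (b) is the statement on pluriclosed targets expected in the last remark of [Ne].

\subhead{1.3. Strong convergence near the boundary.}

So far the mappings were holomorphic near the boundary. Let now $f_j$ be meromorphic mappings with values in a compact $Q\subset X$. As in [Iv-1], they converge \emph{strongly} on an open set $U$ to a meromorphic mapping $f$ if $\Gamma_{f_j}\to\Gamma_f$ locally in $U\times X$ in the Hausdorff sense. By the Rouch\'e principle [Iv-1, Theorem 1(a)], on each compact of $U\setminus I(f)$ the $f_j$ are then eventually holomorphic and converge uniformly.

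\begin{stat}{Theorem 3}
Let $n\ge2$ and $X\in\mathcal P^+_{n-1}$; for example, let $X$ be K\"ahler, or a compact complex manifold with $\dim X\le n$. Let $K$ be a compact subset of a bounded domain $D\subset\cc^n$. If meromorphic mappings $f_j:D\to X$ take values in a compact $Q$ and converge strongly on $D\setminus K$, then $\sup_j\vol(f_j,K)<\infty$.
\end{stat}

\begin{stat}{Corollary 1.3.1}
In the situation of Theorem 3, a subsequence of the graphs converges, as cycles in $D\times X$, to
$$
\Gamma_g+\sum_i m_i\,(\{a_i\}\times Y_i).\eqno(1.3.1)
$$
Here $g:D\to X$ is meromorphic, the sum is finite and possibly empty, $a_i\in K$, and the $Y_i\subset X$ are compact irreducible subvarieties of dimension $n$. If $X$ has no such subvarieties, then the whole sequence converges strongly on $D$.
\end{stat}

For $n\ge3$, Example 1 shows that convergence on $D\setminus K$ outside a set of codimension two is not enough in Theorem 3. A bound for the volumes near the boundary is not enough either.

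\lead{Example 3 (in the spirit of the Shiffman--Taylor example, see [Si-1])} Let $f_j=[z_1:z_2^j:4^{-j}]:\Delta^2\to\pp^2$ and $K=\bar\Delta^2_{1/2}$. The potentials $\log(|z_1|^2+|z_2|^{2j}+16^{-j})$ are bounded in $L^1$, so $V_1$ is locally bounded. Where $|z_1|>\frac12$ the sequence converges. Where $|z_2|>\frac12$ the map $f_j$ is at most $j$-to-one, with values in the set $\{[w_0:w_1:w_2]:|w_2|<2^{-j}|w_1|\}$ of volume $O(4^{-j})$. Thus the volumes are locally bounded on $\Delta^2\setminus K$. But $K$ covers $\{|w_0|,|w_1|<|w_2|\}$ exactly $j$ times.

\smallskip\noindent{\bfseries Remark.} Two points remain open. We do not know whether Theorem 3 holds for all $X\in\mathcal P_k^+$ with $k<n-1$. We also say nothing about the lower mixed volumes $V_p$, $p\le q$, in the range $k>q$, where the total volume can be unbounded.

\head{Part II. Proofs.}

The letters $c,C$ denote positive constants which may change from line to line. They never depend on the mapping or on the subvariety under consideration. The standard facts on analytic sets that we use (Stokes' formula, Lelong's lower bound for the volume, Bishop's compactness theorem) can be found in [Ch].

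\subhead{2.1. Volume and algebraic subvarieties.}

The following lemma takes the place of the integration by parts used in the K\"ahler case. It is a local inequality of Khovanskii--Teissier type, for a form which need not be closed. On compact K\"ahler manifolds, inequalities of this kind for Hermitian forms are obtained from the Monge--Amp\`ere equation, see [Po]. We use instead auxiliary polynomials and Lelong's bound, a combination familiar from [Bo].

\begin{stat}{Lemma 2.1.1}
Let $\theta\ge0$ be a continuous $(1,1)$-form on an open set $U\subset\cc^n$, and let $1\le k<n$. Suppose that $\int_{Z\cap U}\theta^k\le M\deg Z$ for every algebraic set $Z\subset\cc^n$ of pure dimension $k$. Then
$$
\int_U\theta^n\le C M^{n/k},\eqno(2.1.1)
$$
where $C$ depends only on $n$.
\end{stat}

\lead{Proof} First we show that $m^n$ generic points $y_1,\dots,y_{m^n}$ of $\cc^n$ lie on an algebraic set of pure dimension $k$ and degree at most $(nm)^{n-k}$. The polynomials of degree less than $m$ in each variable form a space of dimension $m^n$. Evaluation on the grid $\{1,\dots,m\}^n$ is an isomorphism of this space onto $\cc^{m^n}$, hence so is evaluation at generic points. We can therefore find $R_1,\dots,R_{n-k}$ in this space such that the polynomials
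$$
P_l=z_l^{nm}-R_l,\qquad l=1,\dots,n-k,
$$
vanish at all the $y_i$. Since $\deg R_l<nm$, the points at infinity of $Z=\{P_1=\dots=P_{n-k}=0\}$ lie in a linear space $\pp^{k-1}$. So $Z$ has pure dimension $k$, and $\deg Z\le(nm)^{n-k}$ by B\'ezout's theorem.

Now replace $U$ by its open subset where $\theta>0$, and fix a nonempty compact $S\subset U$. For $x\in S$ let $B_x(\delta)$ be the ball with center $x$ and radius $\delta$ for the constant metric $\theta(x)$. Take $\delta$ so small that for all $x\in S$ we have $B_x(3\delta)\subset U$ and $\frac12\theta(x)\le\theta\le2\theta(x)$ on $B_x(3\delta)$. Choose a maximal family of disjoint balls $B_{x_1}(\delta),\dots,B_{x_N}(\delta)$ with $x_i\in S$.

For every $x\in S$ the ball $B_x(\delta)$ meets some $B_{x_i}(\delta)$. Then $\theta(x_i)\le4\theta(x)$, and so $x\in B_{x_i}(3\delta)$. Therefore
$$
\int_S\theta^n\le CN\delta^{2n}.\eqno(2.1.2)
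$$
Take $m$ with $N\le m^n\le2^nN$, and generic points $y_1,\dots,y_{m^n}$ with $y_i\in B_{x_i}(\delta/2)$ for $i\le N$. Let $Z$ be the set constructed above. Lelong's bound for the flat metric $\theta(x_i)$, on the ball of radius $\delta/2$ about $y_i$, gives $\int_{Z\cap B_{x_i}(\delta)}\theta^k\ge c\delta^{2k}$. Summing over $i$ we get
$$
cN\delta^{2k}\le M\deg Z\le CMN^{1-k/n}.
$$
This says that $(N\delta^{2n})^{k/n}\le CM$. All the constants depend only on $n$ and $S$ is arbitrary, so (2.1.2) gives (2.1.1).\QED

\subhead{2.2. A priori estimate of the volume.}

In this paragraph $D$ is a domain contained in the ball $B_R\subset\cc^n$, and $K\subset D$ is compact. A cut-off is a smooth function $0\le\chi\le1$ with compact support in $D$. With a cut-off we associate $\rho=\chi\cdot(|z|^2-R^2)$. Then
$$
\rho\le0,\qquad dd^c\rho=\chi\beta+\eta,\qquad \supp\eta\subset\supp d\chi.\eqno(2.2.1)
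$$
We first reduce everything to the top mixed volume. Here $X$ is arbitrary and $n\ge1$.

\begin{stat}{Lemma 2.2.1}
Let $U$ be open, $K\subset U\Subset D$, and let $Q\subset X$ be compact. There are a compact $E\subset U\setminus K$ and a constant $C$ such that
$$
\vol(f,K)\le C\big(V_n(f,U)+\vol(f,E)\big)
$$
for all meromorphic $f:D\to X$ with values in $Q$.
\end{stat}

\lead{Proof} Put $K_0=K$. For $p=0,\dots,n-1$ choose successively a cut-off $\chi_p$ equal to $1$ near $K_p$, with support $K_{p+1}\subset U$. Let $E=\bigcup_p\supp d\chi_p$, and let $\rho_p$ be associated with $\chi_p$. Stokes' formula on the graph gives
$$
\int_{\Gamma_f}dd^c\rho_p\wedge\omega^p\wedge\beta^{n-p-1}=\int_{\Gamma_f}\rho_p\,dd^c(\omega^p)\wedge\beta^{n-p-1}.
$$
Near $Q$ we have $\pm dd^c(\omega^p)\le C\omega^{p+1}$. By (2.2.1) it follows that
$$
V_p(f,K_p)\le CV_{p+1}(f,K_{p+1})+CV_p(f,E).
$$
Descending induction on $p$ finishes the proof.\QED

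Next we verify the hypothesis of Lemma 2.1.1. The argument is a form of the Lelong--Skoda potential [Sk], which also appears in [Iv-1].

\begin{stat}{Lemma 2.2.2}
Let $1\le k<n$ and $K\subset U\Subset D$. Let $T\ge0$ be a current of bidegree $(k,k)$ on $D$ with $dd^cT\ge0$. Suppose that $T$ is a continuous form outside a closed set $I\subset K$, and that $|T|\le M$ on $D\setminus K$. Then for every algebraic set $Z$ of pure dimension $k$
$$
\int_{(Z\cap U)\setminus I}T\le CM\deg Z,
$$
where $C$ depends only on $K$, $U$ and $D$.
\end{stat}

\lead{Proof} Fix a cut-off $\chi$ equal to $1$ near $\bar U$. The smoothings $T_\varepsilon$ of $T$ by convolution satisfy $T_\varepsilon\ge0$ and $dd^cT_\varepsilon\ge0$ near $\supp\chi$, and $|T_\varepsilon|\le M$ on $\supp d\chi$, when $\varepsilon$ is small. They converge to $T$ pointwise off $I$. By Fatou's lemma it suffices to bound $\int_Z\chi T$ for a smooth $T$ with these three properties.

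With $\rho$ as in (2.2.1) we have
$$
\int dd^c\rho\wedge T\wedge\beta^{n-k-1}=\int\rho\,dd^cT\wedge\beta^{n-k-1}\le0 .
$$
The norm of a positive form is dominated by its trace, so
$$
\int\chi|T|\,dV\le C\int\chi T\wedge\beta^{n-k}\le CM.\eqno(2.2.2)
$$

For $a\in\cc^n$ put $h(a)=\int_{Z+a}\chi T$. This smooth function is the integral of $\sigma^*(\chi T)$ over the fibers of $Z\times\cc^n\to\cc^n$, where $\sigma(z,a)=z+a$. If $|a|\le1$, only $Z\cap B_{R+1}$ contributes, and the $2k$-dimensional volume of this set is at most $C\deg Z$. Let $\nu$ be the normalized Lebesgue measure of the unit ball. By Fubini's theorem and (2.2.2),
$$
\int h\,d\nu\le CM\deg Z.\eqno(2.2.3)
$$

Let $\mathcal N$ be the Newton kernel, normalized by $dd^c\mathcal N\wedge\beta^{n-1}=\delta_0$, and let $G=\mathcal N-\mathcal N*\nu$. Then $G\le0$, $G$ vanishes outside the unit ball, and both $G$ and $\nabla G$ are integrable. Since $dd^cG\wedge\beta^{n-1}=\delta_0-\nu$, we have
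$$
h(0)-\int h\,d\nu=\int_{Z\times\cc^n}G(a)\,\beta_a^{n-1}\wedge\sigma^*dd^c(\chi T).\eqno(2.2.4)
$$
Insert here the identity
$$
dd^c(\chi T)=\chi\,dd^cT-dd^c\chi\wedge T+d(d^c\chi\wedge T)-d^c(d\chi\wedge T).
$$
The contribution of the first term is $\le0$. In the last two terms we move $d$ and $d^c$ onto $G$ by Stokes' formula, approximating $G$ in $W^{1,1}$ by test functions. After this, the three remaining terms involve only the values of $T$ on $\supp d\chi$. Their sum is at most
$$
CM\big(\|G\|_{L^1}+\|\nabla G\|_{L^1}\big)\deg Z.
$$
Together with (2.2.3) this gives $h(0)\le CM\deg Z$.\QED

\lead{Proof of Theorem 1} Let $L=\sup_{D\setminus K}\|df\|$, and fix an open set $U$ with $K\subset U\Subset D$. Let $\Omega$ be as in Definition 1.1.1. Denote by $f^*\Omega$ the direct image of $\Omega\wedge[\Gamma_f]$ under the projection to $D$. This is a positive current, smooth off $I(f)\subset K$, and $dd^c(f^*\Omega)=f^*(dd^c\Omega)\ge0$. On $D\setminus K$ we have $|f^*\Omega|\le CL^{2k}$. Since $\Omega\ge c\,\omega^k$ near $Q$, Lemma 2.2.2 gives
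$$
\int_{(Z\cap U)\setminus I(f)}(f^*\omega)^k\le CL^{2k}\deg Z
$$
for all algebraic $Z$ of pure dimension $k$. Lemma 2.1.1, applied to $\theta=f^*\omega$ on $U\setminus I(f)$, yields $V_n(f,U)\le CL^{2n}$. For a compact $E\subset D\setminus K$ we have $\vol(f,E)\le C(1+L)^{2n}$. Lemma 2.2.1 now gives (1.1.1).\QED

\lead{Proof of Corollary 1.1.1} Let $1-r<s<1$. The members of the family map $\bar\Delta_s^{n-1}\times\partial\Delta_s$ into one compact. The restriction of a member $f$ to a disk $\{z'\}\times\bar\Delta_s$ is holomorphic, because this disk is not contained in $I(f)$. By disk-convexity, all members take their values over $\Delta^n_s$ in one compact $Q$. Apply Theorem 1 with $D=\Delta^n_s$ and $K=\bar\Delta^n_{s'}$, where $1-r<s'<s$. The differentials are uniformly bounded on $D\setminus K$ by Cauchy's estimates.\QED

\subhead{2.3. Propagation from a Hartogs figure.}

We shall use the following result, which is valid for any $X$.

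\begin{stat}{Lemma 2.3.1 {\mdseries([Iv-2, Lemma 1.3])}}
Let $f:\bar\Delta^{n-q}\times\overline{A^q(r)}\to X$ be holomorphic. Suppose that every $f(t,\cdot)$ extends meromorphically to $\bar\Delta^q$, that the graphs of these extensions have uniformly bounded volumes, and that all their values lie in one compact of $X$. Then $f$ extends meromorphically to $\Delta^n$.
\end{stat}

\lead{Proof of Theorem 2} It is enough to bound the mixed volumes along a sequence $f_j\in\mathcal F$ which converges on $H^n_q(r)$ to some $f$. Replace $f_j(z)$ by $f_j(sz)$, with $s<1$ close to $1$, and decrease $r$. We may then assume that the $f_j$ are defined on a fixed neighborhood of $\bar\Delta^n$ and converge uniformly near the closure of $H^n_q(r)$. As in the proof of Corollary 1.1.1, we may also assume that they take values in a compact $Q$. We must bound $V_p$, $p\le q+1$, near each point of $\Delta^n$.

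Steps 1--3 adapt arguments from [Iv-1], [Iv-2] and [I-S], with Theorem 1 as an additional input.

\lead{Step 1. The slices $f_{j,t}=f_j(t,\cdot)$, $t\in\bar\Delta^{n-q}$, have uniformly bounded volumes over $\bar\Delta^q$}
If $k<q$, this is Theorem 1. Let $k=q$; only in this case do we use $dd^c\Omega=0$. Take a cut-off $\chi(\zeta)$ on $\Delta^q$ equal to $1$ near $\bar\Delta^q_{1-r}$. For the smoothing $T_\varepsilon$ of $f_j^*\Omega$ put
$$
\mu(t)=\int_{\{t\}\times\Delta^q}\chi T_\varepsilon\ \ge0 .
$$
The form $dd^c\mu$ is the fiber integral of $dd^c(\chi T_\varepsilon)$. As $dd^cT_\varepsilon=0$, it involves only $T_\varepsilon$ and its first derivatives over $\supp d\chi$. Hence the Laplacian of $\mu$ is bounded on a fixed polydisk containing $\bar\Delta^{n-q}$, uniformly in $j$ and in small $\varepsilon$. Also $\mu(0)\le C$.

Subtract from $\mu$ the potential of its Laplacian, which is bounded. What remains is harmonic, bounded below, and bounded at $0$. Harnack's inequality gives $\mu\le C$ on $\bar\Delta^{n-q}$. By Fatou's lemma $V_q(f_{j,t},\{\chi=1\})\le C$, and Lemma 2.2.1 in dimension $q$ completes the step.

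\lead{Step 2. The limit $f$ extends meromorphically to $\Delta^n$}
Fix $t$. By Bishop's theorem, a subsequence of the graphs of $f_{j,t}$ converges to an analytic set of pure dimension $q$ and of volume at most $C$, contained in $\Delta^q\times Q$. Over $A^q(r)$ this set is the graph of $f(t,\cdot)$. The irreducible component which contains that graph is proper and generically one-to-one over $\Delta^q$, so it defines a meromorphic extension of $f(t,\cdot)$. Lemma 2.3.1 applies.

The set $I(f)$ misses $H^n_q(r)$. Therefore its projection to $\Delta^{n-q}$ is proper, and the image $\Sigma$ is an analytic set which misses $\Delta_r^{n-q}$.

\lead{Step 3. On each compact of $D_0=\Delta^n\setminus(\Sigma\times\bar\Delta^q_{1-r})$ the $f_j$ are eventually holomorphic and converge uniformly}
Let $W$ be the set of $t\in\Delta^{n-q}\setminus\Sigma$ having a neighborhood $B$ such that this is true on $B\times\bar\Delta^q$. It is open and nonempty. Let $t_0\in\Delta^{n-q}\setminus\Sigma$ lie in its closure. Choose a ball $B\Subset\Delta^{n-q}\setminus\Sigma$ around $t_0$, and a ball $B'\Subset B\cap W$.

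The graph of $f$ over a small convex neighborhood of $\bar B\times\bar\Delta^q$ is Stein. By Siu's theorem [Si-2] it has a Stein neighborhood $Y$ in $\cc^n\times X$, and we may assume that $Y$ is embedded as a closed subvariety of some $\cc^N$. For large $j$ the map $z\mapsto(z,f_j(z))$ sends $(B\times A^q(r))\cup(B'\times\Delta^q)$ into $Y$. By the Hartogs theorem and the identity theorem it maps $B\times\Delta^q$ holomorphically into $Y$. The maximum principle on the slices $\{t\}\times\Delta^q$ gives uniform convergence. So $t_0\in W$. Since $\Delta^{n-q}\setminus\Sigma$ is connected, it equals $W$.

\lead{Step 4. The estimate}
Fix $a=(t_0,\zeta_0)\in\Delta^n$. Choose a flat disk $\delta\Subset\Delta^{n-q}$ with center $t_0$ and $\partial\delta\cap\Sigma=\emptyset$. Choose $s\in(1-r,1)$ with $\zeta_0\in\Delta^q_s$. Let $\iota_0:\cc^{q+1}\to\cc^n$ be an affine map which sends $\Delta^{q+1}$ onto $\delta\times\Delta^q_s$, and let $\iota_0(b)=a$. Then $\iota_0(\partial\Delta^{q+1})\subset D_0$.

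By Step 3 there is a closed polydisk $K'\subset\Delta^{q+1}$, with $b$ in its interior, which has the following property. For all large $j$ and all affine maps $\iota$ in a fixed neighborhood of $\iota_0$, the meromorphic mappings $f_j\circ\iota$ are holomorphic on $\Delta^{q+1}\setminus K'$, with uniformly bounded differentials. Put $\theta_j=\beta+f_j^*\omega$. Since $k<q+1$, Theorem 1 gives
$$
\int_{K'}\iota^*\theta_j^{\,q+1}\le C.\eqno(2.3.1)
$$

Choose finitely many linear maps $\lambda_i$, close to the linear part of $\iota_0$, such that the multivectors $\xi_i=\lambda_ie_1\wedge\dots\wedge\lambda_ie_{q+1}$ span $\Lambda^{q+1}\cc^n$. This is possible, because a linear form vanishing on an open set of decomposable multivectors is zero. Apply (2.3.1) to $\iota(y)=a+v+\lambda_i(y-b)$ and integrate over small $v\in\cc^n$. We get, for some neighborhood $U$ of $a$,
$$
\int_U|\xi_i|^2_{\theta_j}\,dV\le C ,
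$$
where $|\cdot|^2_{\theta_j}$ is the Hermitian form induced by $\theta_j$ on $\Lambda^{q+1}\cc^n$. Since the $\xi_i$ span, the trace of this form is at most $C\sum_i|\xi_i|^2_{\theta_j}$. Hence $\int_U\theta_j^{\,q+1}\wedge\beta^{n-q-1}\le C$, and this integral dominates $V_p(f_j,U)$ for every $p\le q+1$.\QED

\subhead{2.4. Propagation of strong convergence.}

In Theorem 3 the forms $f_j^*\Omega$ may be unbounded near the boundary. The next lemma makes up for this. For $u=-1$ it is the volume bound of [I-N, Theorem 1], and the proof uses the same local projections. For related estimates in families of compact varieties see [DGG].

\begin{stat}{Lemma 2.4.1}
Let $f_j$ take values in a compact $Q$ and converge strongly to $f$ on an open set $U\subset\cc^n$. Let $E\subset U$ be compact. There are $C$ and $j_0$ such that
$$
\int_{\Gamma_{f_j}\cap(E\times X)}|u|\,(\beta+\omega)^n\le C\int_U|u|\,dV
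$$
for all $j\ge j_0$ and all continuous plurisubharmonic functions $u\le0$ on $U$.
\end{stat}

\lead{Proof} Any neighborhood of the compact $\Gamma_f\cap(E\times X)$ contains $\Gamma_{f_j}\cap(E\times X)$ for large $j$. So it suffices to estimate the integral near one point $\xi\in\Gamma_f$. Embed a neighborhood of $\xi$ in $U\times X$ as an analytic subset of a neighborhood of $\xi=0$ in $\cc^N$. In generic linear coordinates, $0$ is an isolated point of $\Gamma_f\cap\pi^{-1}(0)$ for each coordinate projection $\pi:\cc^N\to\cc^n$. Near $\xi$ we have $(\beta+\omega)^n\le C\sum_\pi\pi^*dV$. Hence we may treat one $\pi$ at a time.

Choose a small product of balls $W=W'\times W''\subset\cc^n\times\cc^{N-n}$ around $0$ such that $\bar W'\times\partial W''$ misses $\Gamma_f$. For large $j$ it misses $\Gamma_{f_j}$ too, so $\pi:\Gamma_{f_j}\cap W\to W'$ is a branched covering. Let $u_j(y)$ be the sum of the values of $u$ on the fiber over $y$, counted with multiplicities. Then $u_j\le0$ is plurisubharmonic on $W'$.

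The set $\Gamma_f\cap(I(f)\times X)\cap W$ has dimension less than $n$, so some closed ball $\bar B\subset W'$ misses its projection. For large $j$ the set $\Gamma_{f_j}\cap(\bar B\times W'')$ then lies over a fixed compact of $U\setminus I(f)$, on which the differentials of the $f_j$ are uniformly bounded. Therefore
$$
\int_B|u_j|\,dV=\int_{\Gamma_{f_j}\cap(B\times W'')}|u|\,\pi^*dV\le C\int_U|u|\,dV.
$$
For nonpositive subharmonic functions on $W'$, the $L^1$-norm on $\frac12W'$ is bounded by a constant times the $L^1$-norm on $B$. So the same estimate holds with $\frac12W'$ in place of $B$.\QED

\lead{Proof of Theorem 3} Let $D\subset B_R$ and $K\subset U\Subset D$ with $U$ open. Take a cut-off $\chi$ equal to $1$ near $\bar U$, and put $E=\supp d\chi\subset D\setminus K$.

Let $Z$ be an algebraic hypersurface, with reduced equation $P$ normalized by $\max_{\bar B_R}|P|=1$. Put $u=\log|P|$. By the Bernstein--Walsh inequality, $u\le\deg Z\cdot\log3$ on $B_{3R}$. The sub-mean value inequality on the ball of radius $2R$, about a point of $\bar B_R$ where $u=0$, gives $\int_{B_R}|u|\,dV\le C\deg Z$. Apply Lemma 2.4.1 on $D\setminus K$ to $\max(u,-s)$, and let $s\to\infty$. For $j\ge j_0$, with $j_0$ independent of $Z$, we get
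$$
\int_{\Gamma_{f_j}\cap(E\times X)}|u|\,(\beta+\omega)^n\le C\deg Z.\eqno(2.4.1)
$$

Let $\Omega$ be the $(n-1,n-1)$-form of Definition 1.1.1, and let $\tilde\Gamma_j$ be a desingularization of $\Gamma_{f_j}$. The Poincar\'e--Lelong formula on $\tilde\Gamma_j$ gives
$$
c\int_{(Z\cap U)\setminus I(f_j)}(f_j^*\omega)^{n-1}\le\int_{\tilde\Gamma_j}dd^cu\wedge\chi\Omega=\int_{\tilde\Gamma_j}u\,dd^c(\chi\Omega).
$$
Here $u\chi\,dd^c\Omega\le0$, while $dd^c(\chi\Omega)-\chi\,dd^c\Omega$ is a fixed smooth form supported in $E\times X$. By (2.4.1) the right-hand side is at most $C\deg Z$.

Lemma 2.1.1 with $k=n-1$ now gives $V_n(f_j,U)\le C$. Lemma 2.4.1 with $u=-1$ bounds the volumes over compacts of $D\setminus K$. We conclude by Lemma 2.2.1.\QED

\lead{Proof of Corollary 1.3.1} Theorem 3 applies also to every larger compact, so the volumes are locally bounded on $D$. By Bishop's theorem a subsequence of the graphs converges to an $n$-dimensional cycle in $D\times Q$. Over $D\setminus K$ this cycle is the graph of the limit $f$, with multiplicity one because the convergence is locally uniform off $I(f)$. Hence exactly one component projects onto $D$, and it is the graph of a meromorphic extension $g$ of $f$.

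The other components lie in the compact $K\times Q$, so there are finitely many of them. Each projects to a compact connected analytic subset of $D$, that is, to a point. This is (1.3.1). If $X$ has no compact subvariety of dimension $n$, then $\Gamma_g$ is the only possible limit, and the whole sequence converges to it.\QED

\subhead{2.5. Fatou sets of meromorphic self-maps.}

Let $f$ be a dominant meromorphic self-map of a compact connected complex manifold $X$. Following [Iv-1], let $\Phi_s$ be the largest open set on which every sequence of iterates has a strongly convergent subsequence. The set $\Phi_w\supset\Phi_s$ is defined in the same way with weak convergence, that is, strong convergence to a meromorphic map outside an analytic set of codimension at least two. In dimension two these sets were compared in [Iv-1], [Ma] and [I-N]. The last remark of [Iv-1] suggests that on a surface they can differ only for bimeromorphic maps.

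\begin{stat}{Theorem 4}
Let $n=\dim X\ge2$. Then $f$ is bimeromorphic in each of the following cases:

(a) $X\setminus\Phi_s$ meets some coordinate domain in a nonempty compact set; for example, it has an isolated point;

(b) $n=2$ and $\Phi_s\ne\Phi_w$.
\end{stat}

\lead{Proof} In case (a) let $D$ be the given domain, shrunk so as to be bounded. In case (b) let $D\subset\Phi_w$ be a coordinate ball around a point outside $\Phi_s$. Every sequence of iterates has a subsequence converging strongly on $D$ outside a compact set in case (a), and outside a discrete set in case (b). Since $X\in\mathcal G_{n-1}$, Theorem 3 and Corollary 1.3.1 apply, on $D$ or on small balls respectively.

Thus the graphs of all the iterates have locally bounded volumes on $D$. Moreover, every sequence of these graphs has a subsequence converging to a meromorphic graph plus components of the form $\{a\}\times X$. Since $D\not\subset\Phi_s$, such a component does occur for some sequence $f^{l_j}$. Take a cut-off $\chi$ on $D$ with $\chi(a)=1$, and a smooth volume form $\nu$ on $X$ of total mass one.

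Fix $l\ge1$. Let $\nu'$ be a continuous form with compact support in $X\setminus I(f^l)$ and $0\le\nu'\le(f^l)^*\nu$. Then
$$
\int_X\nu'\le\lim_{j\to\infty}\int_D\chi\,(f^{l_j})^*\nu'\le\sup_j\int_D\chi\,(f^{l+l_j})^*\nu\le C,
$$
with $C$ independent of $l$ and $\nu'$. The supremum of the left-hand side over all $\nu'$ is $\int_X(f^l)^*\nu=d_f^{\,l}$, where $d_f$ is the topological degree of $f$. So $d_f^{\,l}\le C$ for all $l$, and $d_f=1$.\QED

Both cases occur for the map $z\mapsto2z$ of $\pp^n$, considered for $n=2$ in [Iv-1]. For part (b) the two-dimensional estimates of [Iv-1] and [Ne] would suffice. Part (a) uses Theorem 3 in full, because the iterates may have indeterminacies near $\partial D$.

\renewcommand{\refname}{\large References.}
\end{document}
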